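\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hil}{\mathfrak{H}}
\newcommand{\Lop}{\mathsf{L}}
\newcommand{\ver}{\mathsf{ver}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\SP}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Construction of the Pro-$C^*$-Algebraic Model\\
  for Locally Noncommutative Spacetimes}
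\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Heller, Neumaier and Waldmann obtained non-perturbative models of
  locally noncommutative spacetimes by extending Rieffel's deformation
  to pro-$C^*$-algebras. We give a short proof of their results which
  assumes nothing from Rieffel's theory. One elementary identity,
  integrated in two ways, yields both the deformed product and the
  deformed seminorms.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Noncommutative algebras have long been proposed as a description of
spacetime at very short distances, see e.g.~\cite{Connes,DFR}. The
most familiar examples are built on a constant Poisson tensor. They
need a flat background, and their noncommutativity does not switch off
at large separations. Bahns and Waldmann \cite{BW} therefore suggested
deforming the space of \emph{pairs} of points, and only near its
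diagonal. They worked with formal star products. A version in terms of
$C^*$-algebras and pro-$C^*$-algebras was then given by Heller,
Neumaier and Waldmann \cite{HNW}.

The geometric setting is as follows. Let $M$ be a manifold with a
torsion-free connection. Fix an open neighbourhood $\U \subseteq TM$
of the zero section such that
\begin{equation}
  \label{eq:Phi}
  \Phi(v_p) = (\exp_p(-v_p), \exp_p(v_p))
\end{equation}
is a diffeomorphism from $\U$ onto an open set
$\V \subseteq M \times M$, and such that each $\exp_p$ is a
diffeomorphism from $\U_p = \U \cap T_pM$ onto an open set
$\V_p \subseteq M$. One quantizes a Poisson structure on $TM$ which is
tangent to the fibres and supported in $\U$. The result is carried to
$M \times M$ by $\Phi$ and, fibre by fibre, to $M$ by $\exp_p$.

The main result of \cite{HNW} is that this can be done with convergent
products. Its core is a general deformation theorem: a cofinally
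isometric action of $\R^d$ on a pro-$C^*$-algebra and a skew-symmetric
matrix $\Theta$ determine a new product on the smooth vectors,
together with $C^*$-seminorms whose completion is again a
pro-$C^*$-algebra, and the construction is functorial. The proof in
\cite{HNW} rests on Rieffel's memoir \cite{Rieffel}, from which it
takes the oscillatory integrals, associativity, the boundedness of the
left multiplications and functoriality for $C^*$-algebras. These are
combined with Phillips' Hilbert modules over pro-$C^*$-algebras
\cite{Phillips} and a projective limit of deformed algebras.

The purpose of this letter is to prove the deformation theorem
(Theorem~\ref{thm:Deformation}) and to construct the model
(Theorem~\ref{thm:Model}) without any of this input. The product and
the seminorms are exactly those of \cite{HNW}. The starting point is
the identity \eqref{eq:Key}, which writes
$\E^{2\pi\mathrm{i}x\cdot p}H(x,p)$, for any smooth $H$ with bounded
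derivatives, as an absolutely convergent superposition of products of
a function of $x$ and a function of $p$. Integrating it against $1$
gives the deformed product. Integrating it against two test functions
gives the operator bound. That bound holds in every representation,
and this turns functoriality into an equality of seminorms. Apart from
Lebesgue integration, the analysis uses only Fourier inversion,
Plancherel's theorem, the Gelfand--Naimark theorem and the spectral
theorem.

Several parts of Rieffel's theory have been revisited before.
Kasprzak \cite{Kasprzak} defines the deformed $C^*$-algebra through
crossed products; the proofs that it agrees with Rieffel's
\cite{BNS,Neshveyev} take the latter as given. Lechner and Waldmann
\cite{LW} construct the product for much more general locally convex
algebras by a vector-valued symbol calculus. Closest to our treatment
of the norm are Merklen \cite{Merklen} and Cabral, Forger and Melo
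\cite{CFM}, who prove the Calder\'on--Vaillancourt inequality
\cite{CV} on Hilbert modules, first for compactly supported symbols,
and refer to \cite{Rieffel} for the algebra. Our identity also has
classical sources. Recovering a symbol from its derivatives by a
fundamental solution is the method of Cordes \cite{Cordes} and Kato
\cite{Kato}. The concluding use of Cauchy--Schwarz and Plancherel is
due to Hwang \cite{Hwang}, and \eqref{eq:Key} may be viewed as the
Fourier dual of his integration by parts. Twisted convolution and the
passage from Hilbert modules to Hilbert spaces
\cite{Lance,Neshveyev} are standard devices. Our contribution is to
derive the whole construction from the one identity.

One statement of \cite{HNW} needs a correction. Extending the vector
fields from $\V$ to $M \times M$ by zero can produce discontinuous
fields, see Remark~\ref{rem:Closed}. For this step we require their
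support to be closed in $M \times M$, and we show that this can always
be arranged without changing the prescribed Poisson structure near the
zero section.

In Section~\ref{sec:Poisson} we construct the Poisson structures.
Section~\ref{sec:Functions} applies the deformation theorem to
algebras of continuous functions, and Section~\ref{sec:Spacetime}
assembles the model. The deformation theorem itself is proved in the
appendix, which is independent of the other sections and can be read
first.

\section{Admissible Poisson Structures from Commuting Vector Fields}
\label{sec:Poisson}

Let $E \longrightarrow M$ be a real vector bundle. A vector field on
$E$ is \emph{vertical} if it is tangent to the fibres. The vertical
lift $s^\ver$ of a section $s$ is the field which has the constant
value $s(p)$ on $E_p$. Vertical lifts commute with each other, and the
lift extends to sections of $\Lambda^2 E$.

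We shrink these fields by a radial diffeomorphism, an idea which
\cite{HNW} attributes to Weinstein. With the choice below, smoothness
at the boundary can be read off from a formula.

\begin{lemma}
  \label{lem:Fields}
  Let $h$ be a positive definite fibre metric on $E$. There are
  pairwise commuting vertical vector fields $X_s$, for
  $s \in \Gamma^\infty(E)$, such that $X_s = s^\ver$ where
  $h(v,v) \le \frac14$ and $X_s = 0$ where $h(v,v) \ge 1$.
\end{lemma}
\begin{proof}
  Let $\kappa$ be smooth and non-decreasing, with $\kappa(t) = 0$ for
  $t \le \frac14$ and $\kappa(t) = 1$ for $t \ge \frac12$. Put
  $\mu(t) = \kappa(t)/(1-t)$ and write $t = h(v,v)$. Since
  $\mu' \ge 0$ and $\mu(t) \to \infty$ as $t \to 1$, the map
  $v \mapsto \E^{\mu(t)}v$ is a diffeomorphism from the bundle of open
  unit balls onto $E$. Its fibre derivative is
  $w \mapsto \E^{\mu}(w + 2\mu' h(v,w)v)$, so the pull-back of
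  $s^\ver$ is
  \[
    X_s(v) = \E^{-\mu(t)}
    \Bigl(s - \frac{2\mu'(t)}{1 + 2t\mu'(t)}\,h(v,s)\,v\Bigr).
  \]
  These fields commute because the lifts do, and they equal the lifts
  for $t \le \frac14$. For $\frac12 \le t < 1$ the fraction is
  $2/(1+t^2)$ and the prefactor is $\E^{-1/(1-t)}$. Hence the
  extensions by zero are smooth. They commute by continuity.
\end{proof}

\begin{definition}[{\cite{HNW}}]
  Let $\U \subseteq E$ be an open neighbourhood of the zero section. A
  Poisson structure $\theta$ on $E$ is $\U$-admissible if
  $\theta = \frac12\sum_{i,j}\Theta^{ij}X_i \wedge X_j$, where
  $\Theta$ is a real skew-symmetric matrix, the $X_i$ are vertical and
  generate a smooth action of $\R^d$, and the set
  $Z = \bigcup_i \supp X_i$ lies in $\U$ and meets every fibre in a
  compact set.
\end{definition}

\begin{proposition}
  \label{prop:Poisson}
  For every such $\U$ and every
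  $\gamma \in \Gamma^\infty(\Lambda^2E)$ there is a $\U$-admissible
  Poisson structure which equals $\gamma^\ver$ on a neighbourhood of
  the zero section.
\end{proposition}
\begin{proof}
  By the Serre--Swan theorem, $E$ is a direct summand of a trivial
  bundle $M \times \R^m$. Expand $\gamma$ in the constant basis and
  project to $E$. This gives $\gamma = \sum_{i=1}^m s_i \wedge s_i'$
  with sections $s_i, s_i'$ of $E$. Rescale a fibre metric by a
  positive function on $M$ so that its closed unit balls lie in $\U$,
  and set $\theta = \sum_i X_{s_i} \wedge X_{s_i'}$. The $2m$ fields
  commute, so $\theta$ is Poisson. They are complete, having compact
  support in each fibre, and thus generate an action of $\R^{2m}$.
\end{proof}

\section{Strict Deformation Quantization of Function Algebras}
\label{sec:Functions}

Let $(\varphi_v)_{v \in \R^d}$ be a smooth action on a manifold $N$,
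put $\alpha_v(f) = f \circ \varphi_v$, and fix a skew-symmetric matrix
$\Theta$. We consider the pro-$C^*$-algebra $C^0(N)$ of all continuous
functions and the $C^*$-algebras $C^0_b(N)$ and $C^0_\infty(N)$ of
those which are bounded or vanish at infinity, respectively.

We call the action \emph{confined} if every compact subset of $N$ is
contained in an invariant compact subset. This holds in particular if
all points outside a compact set $K$ are fixed, since every set
containing $K$ is then invariant.

\begin{proposition}
  \label{prop:Functions}
  For a confined action, Theorem~\ref{thm:Deformation} deforms
  $C^0(N)$ into a pro-$C^*$-algebra, and $C^0_b(N)$ and
  $C^0_\infty(N)$ into $C^*$-algebras. The following maps induce
  continuous $^*$-homomorphisms of the deformed algebras:
  \begin{enumerate}
  \item the pull-back by a continuous equivariant map between two such
    manifolds, for $C^0$ and $C^0_b$, and also for $C^0_\infty$ if the
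    map is proper;
  \item extension by zero from an invariant open subset, for
    $C^0_\infty$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The action is isometric on $C^0_b(N)$ and $C^0_\infty(N)$. Every
  continuous $C^*$-seminorm on $C^0(N)$ is dominated by the supremum
  over some compact set, which we may take to be invariant. So the
  action on $C^0(N)$ is cofinally isometric. The listed maps are
  continuous equivariant $^*$-homomorphisms of the undeformed
  algebras, and the last part of the theorem applies.
\end{proof}

By uniform continuity, $\alpha$ is strongly continuous on $C^0(N)$ and
$C^0_\infty(N)$, and also on $C^0_b(N)$ if all points outside a
compact set are fixed. In these cases the smooth vectors are dense. By
Taylor's formula, smooth functions with compact support are smooth
vectors in all three algebras.

\begin{proposition}
  \label{prop:Support}
  Let $f, g$ be smooth vectors in one of the three algebras. Then
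  $(f \star g)(x) = f(x)g(x)$ at every fixed point $x$. If all points
  outside a closed set $K$ are fixed, then
  \begin{equation}
    \supp(f \star g) \subseteq (\supp f \cap \supp g) \cup K,
  \end{equation}
  and $f \star g = fg = g \star f$ whenever
  $\supp f \cap K = \emptyset$.
\end{proposition}
\begin{proof}
  Evaluation at a fixed point is an equivariant $^*$-homomorphism to
  $\mathbb{C}$ with the trivial action, where the product is
  undeformed. This gives the first two claims. In the last one $f$ is
  $\alpha$-invariant, so the first part of
  Theorem~\ref{thm:Deformation} applies.
\end{proof}

In particular, for compact $K$ the compactly supported smooth vectors
form a subalgebra, and those with support disjoint from $K$ form a
central $^*$-ideal.

\section{The Locally Noncommutative Spacetime}
\label{sec:Spacetime}

We return to the setting of the introduction. Let $\theta$ be a
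$\U$-admissible Poisson structure on $TM$, with action $\varphi$,
matrix $\Theta$ and support set $Z$. All points outside $Z$ are fixed,
so $\varphi$ restricts to $\U$, $T_pM$ and $\U_p$. We transport it to
$\V$ by $\Phi$ and to $\V_p$ by $\exp_p$, and extend it by the
identity to $M \times M$ and to $M$.

\begin{lemma}
  \label{lem:Confined}
  The actions on $TM$, $\U$, $\V$, $T_pM$, $\U_p$, $\V_p$ and $M$ are
  smooth and confined. So is the action on $M \times M$ if $\Phi(Z)$
  is closed in $M \times M$.
\end{lemma}
\begin{proof}
  Choose a fibre metric on $TM$. For compact $L \subseteq TM$ let $L'$
  be the closure of the union of all orbits through $L$. It is
  invariant, lies over a compact subset of $M$, and is contained in
  $L \cup Z$. Suppose that $L'$ is unbounded. Then there are orbits
  through $L$ which reach length at least $n$ and lie over points
  $p_n \to p$. Orbits are connected. Hence for every
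  $R > \max_{v \in L}|v|$ almost all of them contain a vector of
  length $R$, and this vector lies in $Z$. As $Z$ is closed,
  $Z \cap T_pM$ contains a vector of length $R$ for every such $R$,
  contradicting its compactness. So $L'$ is compact, and
  $L' \subseteq \U$ if $L \subseteq \U$. This settles $TM$, $\U$ and
  $\V$. On $T_pM$, $\U_p$, $\V_p$ and $M$ the action is trivial
  outside the compact set $Z \cap T_pM$ or its image.

  If $\Phi(Z)$ is closed, the action on $M \times M$ is smooth on the
  two open sets $\V$ and $(M \times M) \setminus \Phi(Z)$, which cover
  it. For compact $L \subseteq M \times M$, the compact set
  $L \cap \Phi(Z)$ lies in an invariant compact $L' \subseteq \V$.
  Then $L \cup L'$ is compact and invariant.
\end{proof}

\begin{theorem}
  \label{thm:Model}
  Let $\theta$ be $\U$-admissible and $p \in M$. In the assertions
  involving $M \times M$, assume that $\Phi(Z)$ is closed there.
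  \begin{enumerate}
  \item On each of the eight manifolds of Lemma~\ref{lem:Confined},
    $C^0$ is deformed into a pro-$C^*$-algebra, and $C^0_b$ and
    $C^0_\infty$ are deformed into $C^*$-algebras. The products are
    pointwise away from $Z$ or its respective image.
  \item Each of the inclusions $\U \subseteq TM$,
    $\V \subseteq M \times M$, $\U_p \subseteq T_pM$ and
    $\V_p \subseteq M$ induces continuous $^*$-homomorphisms of the
    deformed algebras, by restriction for $C^0$ and $C^0_b$ and by
    extension by zero for $C^0_\infty$.
  \item In all three cases, restriction from $TM$ to $T_pM$ is a
    continuous $^*$-homomorphism of the deformed algebras, and the
    pull-backs by $\Phi\colon \U \to \V$ and
    $\exp_p\colon \U_p \to \V_p$ are topological $^*$-isomorphisms.
  \end{enumerate}
  Moreover, for every $\gamma \in \Gamma^\infty(\Lambda^2TM)$ there is
  a $\U$-admissible $\theta$ which equals $\gamma^\ver$ near the zero
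  section and for which $\Phi(Z)$ is closed in $M \times M$.
\end{theorem}
\begin{proof}
  All the maps are equivariant, and $T_pM$ is closed in $TM$. Thus the
  three assertions follow from Lemma~\ref{lem:Confined} and
  Propositions~\ref{prop:Functions} and~\ref{prop:Support}. For the
  last one, choose an open neighbourhood $\mathcal{W}$ of the diagonal
  with $\overline{\mathcal{W}} \subseteq \V$ and apply
  Proposition~\ref{prop:Poisson} to $\Phi^{-1}(\mathcal{W})$. Then
  $\Phi(Z)$ is closed in $\V$ and contained in
  $\overline{\mathcal{W}}$, hence closed in $M \times M$.
\end{proof}

\begin{remark}
  \label{rem:Closed}
  Closedness of $\Phi(Z)$ serves only to make the extended action on
  $M \times M$ smooth and cofinally isometric. This is asserted in
  \cite{HNW} for all admissible $\theta$, and whenever it holds our
  proof applies unchanged. It can fail, however. Let
  $M = \R^2 \setminus \{0\}$ be flat, and let $\U$ consist of all
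  $(p,v)$ such that the segment from $p-v$ to $p+v$ misses the origin.
  Take $b \in C^\infty(M)$ supported in $\{|p^1| \le p^2\}$ and equal
  to $1$ on the positive $p^2$-axis. By Lemma~\ref{lem:Fields} there
  are commuting fields $W_1, W_2$ on $\R^2$, supported in
  $\{|v - (1,0)| \le \frac12\}$, which are the coordinate fields near
  $(1,0)$. Put $X_j = b(p)W_j(v)$. On their supports $p$ and $v$ are
  never parallel, so $X_1 \wedge X_2$ is $\U$-admissible. At the
  points $((-1,\varepsilon),(1,\varepsilon))$ with $\varepsilon > 0$,
  the field $\Phi_*X_1$ has a non-zero value independent of
  $\varepsilon$. The limit point for $\varepsilon \to 0$ is not in
  $\V$, so the extension by zero is discontinuous.
\end{remark}

\appendix

\section{Strict Deformation Quantization from One Identity}
\label{sec:Appendix}

Let $\A$ be a pro-$C^*$-algebra, i.e.\ a complete Hausdorff
topological $^*$-algebra whose topology is defined by the set $S(\A)$
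of its continuous $C^*$-seminorms. Integrals with values in $\A$ are
taken as Bochner integrals in the completion of each $\A/\ker q$,
$q \in S(\A)$. By completeness they define elements of $\A$.

Let $V = \R^d$, let $\Theta$ be a real skew-symmetric $d \times d$
matrix, and write $e(t) = \E^{2\pi\mathrm{i}t}$ and
$\hat\xi(p) = \int \xi(x)e(-x \cdot p)\D x$. We denote by $\B(V,\A)$
the smooth functions all of whose derivatives are bounded in every
$q \in S(\A)$, and by $\Sch(V,\A)$ the Schwartz functions. We write
$F_n \rightharpoonup F$ if each derivative of $F_n$ converges
pointwise to that of $F$ and is bounded in every $q$ uniformly in $n$.
Fix a compactly supported smooth scalar function $\chi$ with
$\chi(0) = 1$ and put $\chi_n(x) = \chi(x/n)$. Then
$\chi_nF \rightharpoonup F$ for all $F \in \B(V,\A)$.

\subsection{The Product}

Let $k(u) = 2^{-d}\E^{-|u_1| - \dots - |u_d|}$. Its Fourier transform
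is $\hat k(y) = \prod_j (1 + 4\pi^2y_j^2)^{-1}$. Consequently, every
polynomial multiple of $k$ lies in $L^1 \cap L^2$ and has an
integrable Fourier transform.

\begin{lemma}
  \label{lem:Key}
  There are finitely many polynomial multiples $k_\beta$ of $k$ and
  constant coefficient differential operators $D_\beta$ of order at
  most $4d$ such that, for all $H \in \B(V \times V,\A)$,
  \begin{equation}
    \label{eq:Key}
    e(x \cdot p)H(x,p) = \sum_\beta \iint
    \bigl[k_\beta(y-x)e(x \cdot r)\bigr]
    \bigl[k(r-p)e(y \cdot p)\bigr]\,
    e(-y \cdot r)\,(D_\beta H)(y,r) \D y \D r.
  \end{equation}
\end{lemma}
\begin{proof}
  Put $P = \prod_j(1 - \partial_j^2)$. Integration by parts in each
  variable gives $f(0) = \int k\,Pf$ for $f \in \B(V,\A)$. We apply
  this first to $u \mapsto H(x+u,p)$ and then, for fixed $u$, to
  $v \mapsto e(-u \cdot v)P_uH(x+u,p+v)$. The result is
  \[
    H(x,p) = \iint k(u)k(v)\,
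    P_v\bigl[e(-u \cdot v)P_uH(x+u,p+v)\bigr] \D v \D u.
  \]
  By the Leibniz rule,
  $P_v \circ e(-u \cdot v)
  = e(-u \cdot v)\sum_\beta c_\beta(u)\partial_v^\beta$
  with polynomials $c_\beta$. Set $k_\beta = c_\beta k$ and
  $D_\beta = \partial_v^\beta P_u$, substitute $y = x+u$ and
  $r = p+v$, and use
  $x \cdot p - u \cdot v = x \cdot r + y \cdot p - y \cdot r$.
\end{proof}

For the first application, let $H$ be a Schwartz function and
integrate \eqref{eq:Key} over $x$ and $p$. The two brackets integrate
to $e(y \cdot r)\hat k_\beta(r)$ and $e(y \cdot r)\hat k(y)$, so
Fubini's theorem gives
\begin{equation}
  \label{eq:I}
  \iint e(x \cdot p)H(x,p) \D x \D p
  = \sum_\beta \iint \hat k(y)\hat k_\beta(r)\,e(y \cdot r)\,
  (D_\beta H)(y,r) \D y \D r.
\end{equation}
The right hand side converges absolutely for every
$H \in \B(V \times V,\A)$. We denote it by $I(H)$. By dominated
convergence, $H_n \rightharpoonup H$ implies $I(H_n) \to I(H)$. Thus
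$I(H)$ is the limit of the ordinary integrals on the left of
\eqref{eq:I} under any sequence of cut-offs $\rightharpoonup 1$. In
other words, it is the oscillatory integral used in
\cite{Rieffel,HNW}. For $F, G \in \B(V,\A)$ we define
\begin{equation}
  \label{eq:Star}
  (F \star G)(x) = I\bigl((u,v) \mapsto F(x + \Theta u)G(x+v)\bigr),
\end{equation}
and for $\eta, \xi \in \Sch(V,\A)$ we put
$\SP{\eta,\xi} = \int \eta(x)^*\xi(x)\D x$.

\begin{proposition}
  \label{prop:Algebra}
  With $\star$ and the pointwise involution, $\B(V,\A)$ is an
  associative $^*$-algebra. The product is compatible with
  translations and with continuous $^*$-homomorphisms of $\A$, and it
  is pointwise if one factor is constant. For $F \in \B(V,\A)$ and
  $\eta, \xi \in \Sch(V,\A)$, the function
  \begin{equation}
    \label{eq:Left}
    (F \star \xi)(x)
    = \int F(x - \Theta p)\,\hat\xi(p)\,e(x \cdot p) \D p
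  \end{equation}
  belongs to $\Sch(V,\A)$, and
  $\SP{\eta, F \star \xi} = \SP{F^* \star \eta, \xi}$.
\end{proposition}
\begin{proof}
  The kernels in \eqref{eq:I} are integrable scalar functions. Hence
  $\star$ is compatible with translations and homomorphisms, and we
  may differentiate \eqref{eq:Star} under the integral. This shows
  $F \star G \in \B(V,\A)$ and, by dominated convergence,
  \begin{equation}
    \label{eq:Limit}
    F_n \rightharpoonup F,\quad G_n \rightharpoonup G
    \quad\Longrightarrow\quad
    F_n \star G_n \rightharpoonup F \star G.
  \end{equation}
  To obtain \eqref{eq:Left}, insert $\chi_n(u)$ in \eqref{eq:Star}, so
  that $I$ is an ordinary integral. Then integrate over $v$, put
  $p = -u$ and let $n \to \infty$. The result is a Schwartz function:
  derivatives in $x$ produce only derivatives of $F$ and powers of
  $p$, while powers of $x$ become derivatives in $p$ after integration
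  by parts.

  If the first factor is a Schwartz function too, Fourier inversion
  turns \eqref{eq:Left} into
  \[
    \widehat{\eta \star \xi}\,(s)
    = \int \sigma(s-p,p)\,\hat\eta(s-p)\,\hat\xi(p) \D p,
    \qquad \sigma(r,p) = e(-r \cdot \Theta p).
  \]
  Since $\sigma$ is a bicharacter, this product is associative. Since
  $\Theta$ is skew-symmetric, we have
  $\overline{\sigma(r,p)} = \sigma(-p,-r)$ and $\sigma(-p,p) = 1$.
  These give $(\eta \star \xi)^* = \xi^* \star \eta^*$ and, at $s=0$,
  $\int \eta \star \xi = \int \eta\xi$. Associativity and the rule for
  the involution pass to $\B(V,\A)$ on multiplying each factor by
  $\chi_n$ and using \eqref{eq:Limit}. Therefore
  \[
    \SP{\eta, F \star \xi} = \int \eta^* \star F \star \xi
    = \int (F^* \star \eta)^* \star \xi = \SP{F^* \star \eta, \xi}.
  \]
  Finally, for $b \in \A$ we have
  \[
    (F \star \chi_n b)(x)
    = \int F(x - \Theta p/n)\,b\;\hat\chi(p)\,e(x \cdot p/n) \D p
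    \longrightarrow F(x)b.
  \]
  So $F \star b = Fb$ by \eqref{eq:Limit}, and $b \star F = bF$
  follows by taking adjoints.
\end{proof}

\subsection{The $C^*$-Seminorms}

Let $\varrho$ be a continuous $^*$-representation of $\A$ on a Hilbert
space $\Hil$, and let $q = \norm{\varrho(\,\cdot\,)}$. By the
Gelfand--Naimark theorem, every $q \in S(\A)$ arises in this way. In
analogy with \eqref{eq:Left} we define an operator on $\Sch(V,\Hil)$
by
\begin{equation}
  \label{eq:Rep}
  (\varrho_\Theta(F)\psi)(x)
  = \int \varrho\bigl(F(x - \Theta p)\bigr)\hat\psi(p)\,
  e(x \cdot p) \D p.
\end{equation}
The second application of \eqref{eq:Key} shows that it is bounded.

\begin{lemma}
  \label{lem:Bound}
  For $F \in \B(V,\A)$, the operator $\varrho_\Theta(F)$ extends to
  $L^2(V,\Hil)$, and
  \[
    \norm{\varrho_\Theta(F)}
    \le C \max_{|\nu| \le 4d}\,\sup_x\, q(\partial^\nu F(x))
  \]
  with a constant $C$ depending only on $d$ and $\Theta$.
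\end{lemma}
\begin{proof}
  Let $H(x,p) = \varrho(F(x - \Theta p))$ and
  $\psi', \psi \in \Sch(V,\Hil)$. Insert \eqref{eq:Key} into
  \eqref{eq:Rep} and pair with $\psi'$. The fourfold integral
  converges absolutely, and Fubini's theorem gives
  \[
    \SP{\psi', \varrho_\Theta(F)\psi} = \sum_\beta \iint
    e(-y \cdot r)\,
    \SP{U_\beta(y,r), (D_\beta H)(y,r)\,U(y,r)} \D y \D r,
  \]
  where
  \[
    U_\beta(y,r)
    = \int \overline{k_\beta(y-x)}\,\psi'(x)\,e(-x \cdot r) \D x,
    \qquad
    U(y,r) = \int k(r-p)\,\hat\psi(p)\,e(y \cdot p) \D p.
  \]
  By Plancherel's theorem,
  $\norm{U_\beta}_2 = \norm{k_\beta}_2\norm{\psi'}_2$ and
  $\norm{U}_2 = \norm{k}_2\norm{\psi}_2$. The Cauchy--Schwarz
  inequality now yields
  $\norm{\varrho_\Theta(F)} \le
  \sum_\beta \norm{k_\beta}_2\norm{k}_2\sup\norm{D_\beta H}$.
\end{proof}

The seminorms of \cite{HNW} are defined without reference to
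$\varrho$. One puts $\norm{\xi}_q = q(\SP{\xi,\xi})^{1/2}$ and lets
$\norm{\Lop_F}_q$ be the operator seminorm of
$\Lop_F\xi = F \star \xi$, i.e.\ the least $c$ with
$\norm{F \star \xi}_q \le c\norm{\xi}_q$ for all $\xi \in \Sch(V,\A)$.

\begin{lemma}
  \label{lem:Seminorm}
  The map $\varrho_\Theta$ is a $^*$-representation of
  $(\B(V,\A),\star)$, and
  $\norm{\Lop_F}_q = \norm{\varrho_\Theta(F)}$.
\end{lemma}
\begin{proof}
  A zero summand of $\varrho$ contributes a zero summand to
  $\varrho_\Theta$, so we may assume $\varrho$ to be non-degenerate.
  For $\xi \in \Sch(V,\A)$ and $w \in \Hil$ write $\xi w$ for the
  function $x \mapsto \varrho(\xi(x))w$. These functions span a dense
  subspace of $L^2(V,\Hil)$, and
  \[
    \varrho_\Theta(F)(\xi w) = (F \star \xi)w,
    \qquad
    \SP{\eta w', \xi w} = \SP{w', \varrho(\SP{\eta,\xi})w}.
  \]
  By Proposition~\ref{prop:Algebra}, $\varrho_\Theta$ is therefore a
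  $^*$-representation. Moreover
  $\norm{\xi}_q = \sup_{\norm{w} \le 1}\norm{\xi w}_2$, whence
  $\norm{\Lop_F}_q \le \norm{\varrho_\Theta(F)}$.

  Conversely, put $T = \varrho_\Theta(F)^*\varrho_\Theta(F)$ and
  $\lambda = \norm{\Lop_{F^*}}_q\norm{\Lop_F}_q$. Then
  $\norm{T^n(\xi w)}_2 \le \lambda^n\norm{\xi}_q\norm{w}$ for all $n$.
  So the spectral projection of $T$ for $(\lambda,\infty)$ annihilates
  every $\xi w$ and hence vanishes. Using the first inequality for
  $F^*$, we get
  $\norm{\varrho_\Theta(F)}^2 \le \lambda
  \le \norm{\varrho_\Theta(F)}\norm{\Lop_F}_q$.
\end{proof}

\subsection{Actions on Pro-$C^*$-Algebras}

An action $\alpha$ of $V$ on $\A$ by $^*$-automorphisms is
\emph{cofinally isometric} if every $q \in S(\A)$ is dominated by an
$\alpha$-invariant element of $S(\A)$. Write
$\phi(a)(v) = \alpha_v(a)$. The space $\A^\infty$ of smooth vectors
consists of those $a$ for which $\phi(a)$ is smooth. Its smooth
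topology is given by the seminorms $q(\partial^\nu\phi(a)(0))$.

\begin{theorem}
  \label{thm:Deformation}
  Let $\alpha$ be a cofinally isometric action of $V$ on a
  pro-$C^*$-algebra $\A$.
  \begin{enumerate}
  \item The oscillatory integral
    \begin{equation}
      a \star b = \iint \alpha_{\Theta u}(a)\,\alpha_v(b)\,
      e(u \cdot v) \D u \D v
    \end{equation}
    makes $\A^\infty$ an associative $^*$-algebra, with
    $a \star b = ab$ if $a$ or $b$ is invariant. If $\alpha$ is
    strongly continuous, then $\A^\infty$ is dense in $\A$.
  \item For each $q \in S(\A)$,
    $\norm{a}_{\Theta,q} = \norm{\Lop_{\phi(a)}}_q$ is a
    $C^*$-seminorm on $(\A^\infty,\star)$. These seminorms separate
    points, and the completion $\A_\Theta$ is a pro-$C^*$-algebra. It
    is a $C^*$-algebra if $\A$ is one.
  \item Let $\A'$ be another pro-$C^*$-algebra with a cofinally
    isometric action, and let $\Psi\colon \A \to \A'$ be a continuous
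    equivariant $^*$-homomorphism. Then $\Psi$ restricts to a
    $^*$-homomorphism for the deformed products, continuous for the
    smooth topologies, and
    \begin{equation}
      \label{eq:Functor}
      \norm{\Psi(a)}_{\Theta,q} = \norm{a}_{\Theta,\,q \circ \Psi}
      \qquad (a \in \A^\infty,\ q \in S(\A')).
    \end{equation}
    In particular, it extends to a continuous $^*$-homomorphism
    $\A_\Theta \to \A'_\Theta$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For $a \in \A^\infty$ we have
  $\partial^\nu\phi(a)(v) = \alpha_v(\partial^\nu\phi(a)(0))$, which
  is bounded in $v$ for every invariant seminorm. Thus $\phi$
  identifies $\A^\infty$ with the set of all $F \in \B(V,\A)$
  satisfying $F(x + \cdot\,) = \alpha_x \circ F$ for all $x$. By
  Proposition~\ref{prop:Algebra} this set is a $^*$-subalgebra, and
  evaluating its product at $0$ gives $a \star b$. Invariant elements
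  correspond to constant functions. If $\alpha$ is strongly
  continuous, then $a \in \A$ is the limit of the smooth vectors
  $\int f_n(v)\alpha_v(a)\D v$, where $(f_n)$ is a sequence of
  mollifiers. This proves the first part.

  By Lemmas~\ref{lem:Bound} and~\ref{lem:Seminorm},
  \begin{equation}
    \label{eq:Norm}
    \norm{a}_{\Theta,q} = \norm{\varrho_\Theta(\phi(a))} < \infty
    \quad\text{for every $\varrho$ with
      $\norm{\varrho(\,\cdot\,)} = q$},
  \end{equation}
  and this is a $C^*$-seminorm. If it vanishes at $a$, then
  $q((\phi(a) \star \xi)(0)) = 0$ for all $\xi \in \Sch(V,\A)$. Taking
  $\xi = \chi_na^*$ and letting $n \to \infty$ gives $q(aa^*) = 0$, so
  $q(a) = 0$. Hence the seminorms separate points, and the completion
  is a pro-$C^*$-algebra by definition. Applying \eqref{eq:Norm} to a
  direct sum of two representations shows that $\norm{a}_{\Theta,q}$
  increases with $q$. So for a $C^*$-algebra the seminorm belonging to
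  its norm dominates all the others.

  Finally, $\phi(\Psi(a)) = \Psi \circ \phi(a)$. Thus $\Psi$ preserves
  smooth vectors, is continuous for the smooth topologies, and is
  multiplicative by Proposition~\ref{prop:Algebra}. If $\varrho$
  realizes $q$, then $\varrho \circ \Psi$ realizes $q \circ \Psi$, and
  $\varrho_\Theta(\Psi \circ F) = (\varrho \circ \Psi)_\Theta(F)$ by
  \eqref{eq:Rep}. Now \eqref{eq:Functor} follows from \eqref{eq:Norm}.
\end{proof}

\end{document}
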